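\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand\Acal{\mathscr{A}}
\newcommand\Dcal{\mathscr{D}}
\newcommand\Ecal{\mathscr{E}}
\newcommand\Fcal{\mathscr{F}}
\newcommand\Mcal{\mathscr{M}}
\newcommand\Ncal{\mathscr{N}}
\newcommand\Pcal{\mathscr{P}}
\newcommand\Qcal{\mathscr{Q}}
\newcommand\Ucal{\mathscr{U}}
\newcommand\Mfrak{\mathfrak{M}}
\newcommand\Rbb{\mathbb{R}}

\newcommand{\diff}{\operatorname{diff}}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand\MA{\mathrm{MA}_{\aleph_1}}
\newcommand\PFA{\mathrm{PFA}}
\newcommand\BPFA{\mathrm{BPFA}}
\newcommand\MRP{\mathrm{MRP}}

\title[The five element basis theorem]{A short proof of the five element
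basis theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Aronszajn, basis, coherent tree, Countryman, linear order,
Martin's Axiom, PFA, Shelah's conjecture}

\subjclass[2020]{Primary: 03E57, 06A05; Secondary: 03E02, 03E35}


\begin{document}

\begin{abstract}
I give a short proof of Moore's theorem that, under the Proper Forcing
Axiom, the orders $X$, $\omega_1$, $\omega_1^*$, $C$, $C^*$ are a basis for
the uncountable linear orders whenever $X$ is a set of $\aleph_1$ reals and
$C$ is a Countryman line.
The proof needs neither the Mapping Reflection Principle, nor saturation of
Aronszajn trees, nor a preservation theorem for iterations.
The required homogeneous set is added by one forcing with finite conditions,
whose properness follows from Martin's Axiom.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give a short proof of the following theorem of
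Moore, which settled a conjecture of Shelah \cite{Shelah}.

\begin{thm}\label{main} \cite{Moore} $(\PFA)$
Let $X$ be any set of reals of cardinality $\aleph_1$ and let $C$ be any
Countryman line.
Then one of $X$, $\omega_1$, $\omega_1^*$, $C$, $C^*$ embeds into any given
uncountable linear order.
\end{thm}

Here $L^*$ is the reverse of $L$, and a \emph{Countryman line} is an
uncountable linear order whose square, ordered coordinatewise, is covered by
countably many chains.
The place of $X$ on the list is explained by Baumgartner's work on
$\aleph_1$-dense sets of reals.

\begin{thm}\label{reals} \cite{Baum73,Baum84} $(\PFA)$
Every set of reals of cardinality $\aleph_1$ embeds into every uncountable
set of reals.
\end{thm}

This leaves the \emph{Aronszajn lines}: the uncountable linear orders with no
copy of $\omega_1$, of $\omega_1^*$, or of an uncountable set of reals.
Every Countryman line is of this kind (see \cite[\S5]{trees}).
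Abraham and Shelah \cite{AS} saw that the remaining problem is one of finding
uncountable homogeneous antichains for colorings of an Aronszajn tree.
The difficulty is to add such an antichain by a proper forcing.

Moore did this with the help of his Mapping Reflection Principle ($\MRP$).
He used it to prove that an auxiliary forcing is proper, and then transferred
properness to the forcing which adds the antichain.
K\"onig, Larson, Moore, and Veli\v{c}kovi\'c \cite{KLMV} replaced $\MRP$ by a
saturation principle $\varphi$ for families of subtrees.
Veli\v{c}kovi\'c and Venturi \cite{VV} then gave the simplest earlier proof
known to me.
It starts from $\varphi$, whose instances are obtained by a proper forcing
from \cite{KLMV}, and adds the antichain in two further steps.
More recently Krueger and Moore \cite{KM} showed that the Bounded Proper
Forcing Axiom ($\BPFA$) suffices, by proving a preservation theorem for
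subtrees under countable support iterations.

I will show that the step supplied by $\MRP$, by $\varphi$, or by the
iteration can be left out.
Two changes make this possible.
First, each countable elementary submodel assigns a definite color to each
node outside it, by means of an ultrafilter.
These assignments are made independently for different models.
Second, Martin's Axiom is used to cut a certain set into countably many
pieces, where \cite{Moore} and \cite{VV} use it to find one uncountable
piece.
This shows that the assignments automatically agree as often as properness
requires (Lemma \ref{agreement}).

The other ingredients have earlier sources.
The ultrafilters extend a version of the filter dual to Moore's ideal
$\mathscr{I}_P(T)$, itself a local form of Todor\v{c}evi\'c's $\Ucal(T)$
\cite{lipschitz}.
Assigning colors before forcing is an idea of Abraham, Rubin, and Shelah
\cite{ARS}, and the use of models as side conditions is due to
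Todor\v{c}evi\'c \cite{partition}.
The two posets in Section \ref{proof:sec} are adapted from Moore's $\Qcal$
and $\partial\mathscr{H}(K)$, and the way in which models are reflected one
at a time follows \cite{Moore} and \cite{VV}.

\section{Background}

I assume familiarity with elementary submodels and the basic facts about
proper forcing; see \cite{Kunen} and \cite{proper}.
The survey \cite{trees} covers Aronszajn trees and lines.
Beyond standard material, the proof quotes only Theorems \ref{reals},
\ref{club_iso}, and \ref{minimal}.
As in the earlier proofs, these serve only to pass from trees to linear
orders.

The $\alpha$th level of a tree $T$ is $T_\alpha$, and
$T \res E = \bigcup_{\alpha \in E} T_\alpha$.
We write $s \perp t$ if $s$ and $t$ are incomparable.
An Aronszajn tree is \emph{normal} if it has a root, every node has
uncountably many extensions, and nodes of limit height are determined by
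their predecessors.
For sequences $s$ and $t$, let $\diff(s,t)$ be the set of places in their
common domain at which they differ.
A \emph{coherent tree} will mean a downward closed Aronszajn tree
$T \subseteq \omega^{<\omega_1}$ in which $\diff(s,t)$ is always finite.
The usual construction of an Aronszajn tree from injections into $\omega$
\cite[Chapter II, \S5]{Kunen} gives a coherent tree, and discarding the nodes
with only countably many extensions makes it normal.

If $N$ is a countable elementary submodel of $H(\theta)$, where
$\theta \geq \aleph_2$ is regular, put $\delta_N = N \cap \omega_1$.
Countable elements of $N$ are subsets of $N$.
In particular, if $T \in N$ is an Aronszajn tree, then $T \cap N$ consists of
the nodes of height less than $\delta_N$.

\section{The axioms}

Let $\Pcal$ be a poset which belongs to a countable
$\Mfrak \prec H(\theta)$, where $\theta$ is large and regular.
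A condition $p$ is \emph{$(\Mfrak,\Pcal)$-generic} if, for every dense
$\Dcal \subseteq \Pcal$ in $\Mfrak$, every $r \leq p$ in $\Dcal$ is
compatible with an element of $\Dcal \cap \Mfrak$.
The poset is \emph{proper} if, for a club of such $\Mfrak$, every condition
in $\Mfrak$ has an $(\Mfrak,\Pcal)$-generic extension.

\begin{description}
\item[$\PFA$]
Given $\aleph_1$ dense subsets of a proper poset, there is a filter which
meets them all.
\end{description}

Martin's Axiom $\MA$ is the special case of c.c.c.\ posets.
It will be used in the following well known form.

\begin{prop}\label{linked} $(\MA)$
A c.c.c.\ poset $\Qcal$ of cardinality at most $\aleph_1$ is a union of
countably many sets of pairwise compatible conditions.
\end{prop}

\begin{proof}
Under $\MA$ the finite support product of $\omega$ copies of $\Qcal$ is
c.c.c.
For each $q \in \Qcal$, it is dense to have some coordinate which extends
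$q$.
The projections of a filter meeting these dense sets cover $\Qcal$.
\end{proof}

\section{A combinatorial reduction}

This section contains a version of the reduction of Abraham and Shelah
\cite{AS} (see also \cite{lipschitz}).
It rests on two classical results.

\begin{thm}\label{club_iso} \cite{AS} $(\PFA)$
If $T$ and $U$ are normal Aronszajn trees, then $T \res E$ and $U \res E$ are
isomorphic for some club $E \subseteq \omega_1$.
\end{thm}

\begin{thm}\label{minimal} \cite[2.1.12]{walks}, \cite{universal} $(\MA)$
A Countryman line embeds into each of its uncountable suborders.
\end{thm}

See \cite[Remark 4.4]{MT} for the attribution of Theorem \ref{minimal}, and
for the correction of a stronger claim which is not used here.

\begin{defn}
A \emph{coloring} of a tree $T$ is a symmetric function $f$ from the
incomparable pairs of $T$ into $2$ such that $f(s',t') = f(s,t)$ whenever
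$s \perp t$, $s \leq s'$, and $t \leq t'$.
An antichain is \emph{homogeneous} if $f$ is constant on its pairs.
\end{defn}

For example, $f(s,t)$ might record whether the meet of $s$ and $t$ lies in a
given $K \subseteq T$.
This is the case treated in \cite{Moore}.

\begin{prop}\label{reduction} $(\PFA)$
If every coloring of a coherent tree has an uncountable homogeneous
antichain, then the conclusion of Theorem \ref{main} holds.
\end{prop}

\begin{proof}
By Theorem \ref{reals} it is enough to embed $C$ or $C^*$ into a given
Aronszajn line $A$.

Recall how a partition tree for $A$ is built.
Start with $A$, cut each node having more than one point into two nonempty
convex pieces, and at limit stages take the nonempty intersections along
branches.
There is no uncountable chain, since the pieces discarded along it would give
a copy of $\omega_1$ or $\omega_1^*$.
Hence every singleton is a node and the tree is uncountable.
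If there were a first uncountable level, its nodes would be separated from
each other by countably many initial segments $I_n$ of $A$.
The map $x \mapsto \sum \{2^{-n} : x \notin I_n\}$ would then embed a set of
representatives of these nodes into $\Rbb$, which is impossible.
So the nodes with uncountably many extensions form a normal Aronszajn tree
$U_A$, in which incomparable nodes are disjoint convex subsets of $A$.
Define $U_C$ in the same way.

Let $U$ be a normal coherent tree.
By Theorem \ref{club_iso}, the restrictions of $U$, $U_A$, and $U_C$ to some
club $E$ are isomorphic.
We may assume $0 \in E$.
Let $\gamma_\xi$ $(\xi < \omega_1)$ list $E$ in increasing order.
Identify $u \in U_{\gamma_\alpha}$ with the sequence of its blocks
$u \res [\gamma_\xi,\gamma_{\xi+1})$ $(\xi < \alpha)$, coding the countably
many possible $\xi$th blocks by integers.
This shows that $U \res E$ is isomorphic to a coherent tree $T$.

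Fix isomorphisms $g : T \to U_A \res E$ and $h : T \to U_C \res E$.
For $s \perp t$, let $f(s,t) = 1$ if $g(s)$ and $g(t)$ lie in $A$ in the same
order as $h(s)$ and $h(t)$ lie in $C$, and let $f(s,t) = 0$ otherwise.
Then $f$ is a coloring, so it has an uncountable homogeneous antichain $Y$.
For each $t \in Y$, send one point of $h(t)$ to one point of $g(t)$.
The result is a strictly monotone map from an uncountable subset of $C$ into
$A$.
By Theorem \ref{minimal}, its domain contains a copy of $C$.
\end{proof}

\section{The proof of the main result}\label{proof:sec}

It remains to prove the following.

\begin{thm}\label{ramsey} $(\PFA)$
Every coloring of a coherent tree has an uncountable homogeneous antichain.
\end{thm}

Fix a coherent tree $T$ and a coloring $f$.
The proof consists of four lemmas, each marked with the axiom it needs, if
any.

An equation giving the value of $f(s,t)$ is understood to assert that
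$s \perp t$.
An \emph{$n$-tuple}, for $n \geq 1$, is a sequence
$\tau = \langle \tau_i : i < n \rangle$ of nodes of $T$ of the same height
$\Ht(\tau)$; repetitions are allowed.
Restriction, extension, and functions on $T$ are applied to tuples
coordinatewise.
Thus $f(\sigma,\tau) = \langle f(\sigma_i,\tau_i) : i < n \rangle$, provided
that every term is defined.
Let $\Ecal$ be the set of countable $N \prec H(\aleph_2)$ with $T,f \in N$.

The first lemma says that a tuple can be copied into a model so that the
color between a node and its copy is known in advance.

\begin{lem}\label{copy}
For each $N \in \Ecal$ there is a function $c_N : T_{\delta_N} \to 2$ with
the following property.
Suppose that $\tau$ is an $n$-tuple of height $\delta_N$ and that $Z \in N$
is a set of $n$-tuples containing $\tau \res \xi$ for all $\xi < \delta_N$.
Then there is a $\sigma \in Z \cap N$ such that for all $i,j < n$
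\[
f(\sigma_i,\tau_j) =
\begin{cases}
c_N(\tau_j) & \text{if } \tau_i = \tau_j,\\
f(\tau_i,\tau_j) & \text{if } \tau_i \neq \tau_j.
\end{cases}
\]
\end{lem}

\begin{proof}
Put $\delta = \delta_N$ and fix $t \in T_\delta$.
Let $\Fcal$ consist of the subsets of $T$ in $N$ which contain $t \res \xi$
for all sufficiently large $\xi < \delta$.
A member of $\Fcal$ is uncountable, so it contains two incomparable nodes.
These can be found in $N$, and then one of them is incomparable with $t$.
Since $\Fcal$ is closed under finite intersections, there is an ultrafilter
on $\{s \in T \cap N : s \perp t\}$ containing the trace of every member of
$\Fcal$.
``Almost all'' will refer to this ultrafilter.

For $u \in T_\delta$ and $s \in T$, let $s^u$ be the sequence of the same
length as $s$ which agrees with $u$ on $\diff(t,u)$ and with $s$ elsewhere.
The map $s \mapsto s^u$ is in $N$, since $\diff(t,u)$ is finite, and it sends
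$t \res \xi$ to $u \res \xi$.
Hence, for each $\zeta < \delta$, almost all $s$ satisfy
\[
t \res \zeta \leq s, \qquad s^u \in T, \qquad u \res \zeta \leq s^u.
\]
Taking $\zeta$ above $\diff(t,u)$, we see that
$\diff(s^u,u) = \diff(s,t) \neq \emptyset$ for almost all $s$.
Define $c_N(u)$ to be the value of $f(s^u,u)$ for almost all $s$.

Given $\tau$ and $Z$, consider $\sigma = \langle s^{\tau_i} : i < n \rangle$.
The set of $s \in T$ for which this is in $Z$ belongs to $\Fcal$.
Fix $\zeta < \delta$ such that distinct coordinates of $\tau$ have distinct
restrictions to $\zeta$.
For almost all $s$, the tuple $\sigma$ is in $Z \cap N$, satisfies
$f(\sigma,\tau) = c_N(\tau)$, and extends $\tau \res \zeta$.
The last two properties give the two cases of the formula.
\end{proof}

Fix such a $c_N$ for each $N \in \Ecal$, and extend it to $T \setminus N$ by
setting $c_N(x) = c_N(x \res \delta_N)$.
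Put $\lambda = (2^{\aleph_1})^+$, so that every subset of $H(\aleph_2)$ is an
element of $H(\lambda)$.
Let $\Mcal$ be the set of countable $M \prec H(\lambda)$ which have $T$, $f$,
and $\langle c_N : N \in \Ecal \rangle$ as elements.
If $M \in \Mcal$, then $\bar M = M \cap H(\aleph_2)$ is in $\Ecal$, and we
write $c_M$ for $c_{\bar M}$.

\begin{defn}
A set $W \subseteq \Ecal$ is \emph{large} if $\bigcup W = H(\aleph_2)$.
For $k > 1$, a set $W \subseteq \Ecal^k$ is \emph{large} if
\[
W' = \{N \in \Ecal : W/N \text{ is large}\}
\]
is large, where
$W/N = \{w \in \Ecal^{k-1} : \langle N \rangle^\frown w \in W\}$.
\end{defn}

\begin{lem}\label{large}
Suppose that $M_0 \in \dots \in M_{k-1}$ are in $\Mcal$ and that
$W \subseteq \Ecal^k$ is in $M_0$.
If $\langle \bar M_l : l < k \rangle \in W$, then $W$ is large.
\end{lem}

\begin{proof}
If $k = 1$, then $H(\aleph_2) \cap M_0 \subseteq \bigcup W$, so $W$ is large
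by elementarity.
If $k > 1$, then $W/\bar M_0$ is in $M_1$ and is large by induction.
Thus $\bar M_0 \in W' \in M_0$, and the case $k = 1$ applies to $W'$.
\end{proof}

The next lemma is the main point of the paper.

\begin{lem}\label{agreement} $(\MA)$
Suppose that $M \in \Mcal$, that $\tau$ is an $n$-tuple of height $\delta_M$,
and that $W \in M$ is a large subset of $\Ecal^k$.
Then there is $\langle N_l : l < k \rangle \in W \cap M$ such that
$c_{N_l}(\tau) = c_M(\tau)$ for all $l < k$.
\end{lem}

\begin{proof}
We may assume $k = 1$: in general, use this case to choose
$N_0 \in W' \cap M$ and continue inductively with $W/N_0$.

Put $\epsilon = c_M(\tau) \in 2^n$ and suppose that
$c_N(\tau) \neq \epsilon$ for all $N \in W \cap M$.
Fix $\zeta < \delta_M$ above all the sets $\diff(\tau_i,\tau_j)$.
Let $R$ be the set of $n$-tuples $\rho$ such that:
\begin{enumerate}
\item[(a)] $\rho$ extends $\tau \res \zeta$, and
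$\diff(\rho_i,\rho_j) \subseteq \zeta$ for all $i,j < n$;
\item[(b)] $c_N(\rho) \neq \epsilon$ for all $N \in W$ with
$\delta_N < \Ht(\rho)$.
\end{enumerate}
Then $R \in M$.
Also $\tau \in R$.
Indeed, if $N$ were a counterexample to (b) for $\tau$, then $\delta_N$ and
$\tau \res \delta_N$ would be in $M$, and elementarity would give a
counterexample in $M$.
Observe that, by (a), if $\pi,\rho \in R$, then $\diff(\pi_i,\rho_i)$ does
not depend on $i$.

Let $\Qcal$ consist of the finite subsets of $R$ containing no $\pi,\rho$
with $f(\pi,\rho) = \epsilon$, ordered by reverse inclusion.

\begin{claim}
$\Qcal$ is c.c.c.
\end{claim}

\begin{proof}
Suppose that $\Acal$ is an uncountable antichain.
If $p$ and $q$ are incompatible, this is witnessed by a member of
$p \setminus q$ and a member of $q \setminus p$.
So, after passing to a $\Delta$-system and deleting its root, we may assume
that the members of $\Acal$ are pairwise disjoint and of the same size $m$.
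As $W$ is large, there is an $N \in W$ with $\Acal \in N$.
Put $\nu = \delta_N$.
Since only countably many tuples have height at most $\nu$, there is a
$p = \{\rho^a : a < m\}$ in $\Acal$ whose members all have height greater
than $\nu$.
By the observation above, $\rho^a \res \nu$ and $\rho^b \res \nu$ are either
equal or different in every coordinate.

Apply Lemma \ref{copy} to $N$, to the concatenation of the tuples
$\rho^a \res \nu$ $(a < m)$, and to the set of all $mn$-tuples of the form
\[
(\pi^0 \res \xi)^\frown \cdots {}^\frown (\pi^{m-1} \res \xi),
\]
where $\{\pi^a : a < m\} \in \Acal$ and $\xi \leq \min_a \Ht(\pi^a)$.
Since colors pass to extensions, we obtain $q = \{\pi^a : a < m\}$ in $\Acal$
such that for all $a,b < m$
\[
f(\pi^a,\rho^b) =
\begin{cases}
c_N(\rho^b) & \text{if } \rho^a \res \nu = \rho^b \res \nu,\\
f(\rho^a,\rho^b) & \text{otherwise.}
\end{cases}
\]
All these values are defined, so $q \neq p$.
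None of them is $\epsilon$, by (b) in the first case and because
$p \in \Qcal$ in the second.
Hence $p \cup q \in \Qcal$, a contradiction.
\end{proof}

Every singleton from $R$ is in $\Qcal$.
By Proposition \ref{linked}, $R$ is therefore a union of countably many
pieces, none of which contains $\pi,\rho$ with $f(\pi,\rho) = \epsilon$.
By elementarity there is such a decomposition in $M$, and then each piece is
in $M$.
Let $R_0$ be a piece which contains $\tau$.
The set $Z$ of all restrictions of members of $R_0$ is in $\bar M$, so Lemma
\ref{copy} gives a $\sigma \in Z$ with
$f(\sigma,\tau) = c_M(\tau) = \epsilon$.
If $\rho \in R_0$ extends $\sigma$, then $f(\rho,\tau) = \epsilon$.
This is impossible, since $\rho$ and $\tau$ are both in $R_0$.
\end{proof}

We can now force with finite homogeneous antichains, asking the models in the
side condition to agree with their color.

\begin{defn}
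For $e < 2$, let $\Pcal_e$ be the set of pairs $p = (F_p,\Ncal_p)$ such that:
\begin{enumerate}
\item $F_p \subseteq T$ is finite, and $f(x,y) = e$ for all distinct
$x,y \in F_p$;
\item $\Ncal_p$ is a finite $\in$-chain of elements of $\Mcal$;
\item $c_M(x) = e$ whenever $M \in \Ncal_p$ and $x \in F_p \setminus M$.
\end{enumerate}
The order is reverse inclusion in both coordinates.
\end{defn}

\begin{lem}\label{properness} $(\MA)$
Let $\theta$ be large and regular, and let $\Mfrak \prec H(\theta)$ be
countable with $T$, $f$, $\langle c_N : N \in \Ecal \rangle$, $H(\lambda)$,
$\Pcal_0$, and $\Pcal_1$ as elements.
Put $M = \Mfrak \cap H(\lambda)$.
For each $e < 2$, every $p \in \Pcal_e$ with $M \in \Ncal_p$ is
$(\Mfrak,\Pcal_e)$-generic.
Consequently $\Pcal_e$ is proper.
\end{lem}

\begin{proof}
Properness follows from the first assertion, since
$(F_p,\Ncal_p \cup \{M\})$ is a condition whenever
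$p \in \Pcal_e \cap \Mfrak$.

Let $\Dcal \in \Mfrak$ be dense and let $r \in \Dcal$ have $M \in \Ncal_r$.
We must find a $q \in \Dcal \cap \Mfrak$ compatible with $r$.
The condition $r_0 = (F_r \cap M, \Ncal_r \cap M)$ is in $M$.
List $\Ncal_r \setminus M$ as $M = M_0 \in \dots \in M_{k-1}$ and
$F_r \setminus M$ as $x_0,\dots,x_{n-1}$.
If $q \leq r_0$ is in $\Mfrak$, then its nodes and models belong to every
$M_l$.
Thus $(F_q \cup F_r, \Ncal_q \cup \Ncal_r)$ is a condition provided that, for
all $j < n$:
\begin{enumerate}
\item[(i)] $f(y,x_j) = e$ for all $y \in F_q \setminus F_{r_0}$;
\item[(ii)] $c_L(x_j) = e$ for all $L \in \Ncal_q \setminus \Ncal_{r_0}$.
\end{enumerate}
If $n = 0$, any $q \leq r_0$ in $\Dcal \cap \Mfrak$ will do.
Otherwise put $\tau = \langle x_j \res \delta_M : j < n \rangle$.

For an $n$-tuple $\sigma$, let $W_\sigma$ be the set of all sequences
$\langle \bar L_l : l < k \rangle$ which arise from some $q \leq r_0$ in
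$\Dcal$ with
\[
\Ncal_q \setminus \Ncal_{r_0} = \{L_l : l < k\}, \qquad
F_q \setminus F_{r_0} = \{y_i : i < n\},
\]
and $\sigma_i \leq y_i$ for all $i < n$.
The map $\sigma \mapsto W_\sigma$ is in $\Mfrak$ and in $H(\lambda)$, hence
in $M$.
So $Z = \{\sigma : W_\sigma \text{ is large}\}$ is in $\bar M$.
If $\xi < \delta_M$, then $W_{\tau \res \xi}$ is in $M$, and $r$ witnesses
that it contains $\langle \bar M_l : l < k \rangle$.
By Lemma \ref{large}, $\tau \res \xi \in Z$.

Let $\sigma \in Z \cap M$ be given by Lemma \ref{copy} for $\bar M$ and
$\tau$.
Since $r$ is a condition, $c_M(\tau_j) = e$ for all $j$, and
$f(\tau_i,\tau_j) = f(x_i,x_j) = e$ whenever $\tau_i \neq \tau_j$.
Hence
\begin{equation}\label{nodes}
f(\sigma_i,\tau_j) = e \qquad (i,j < n).
\end{equation}
By Lemma \ref{agreement}, there is
$\langle N_l : l < k \rangle \in W_\sigma \cap M$ such that
\begin{equation}\label{models}
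c_{N_l}(\tau_j) = e \qquad (l < k,\ j < n).
\end{equation}
By elementarity, some $q \in \Dcal \cap \Mfrak$ witnesses that this sequence
is in $W_\sigma$.
For this $q$, (\ref{nodes}) gives (i) and (\ref{models}) gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ramsey}]
Take $\Mfrak$ and $M$ as in Lemma \ref{properness}.
Choose $t \in T_{\delta_M}$ and put $e = c_M(t)$.
Then $p = (\{t\},\{M\})$ is an $(\Mfrak,\Pcal_e)$-generic condition.
If $G$ is a generic filter containing $p$, then $\bigcup_{q \in G} F_q$
belongs to $\Mfrak[G]$ and has a node of height
$\delta_M = \Mfrak[G] \cap \omega_1$, so it is uncountable.
Thus, for each $\alpha < \omega_1$, the conditions $q$ such that $F_q$ has a
node of height at least $\alpha$ are dense below $p$.
By $\PFA$, some filter in the poset of extensions of $p$ meets all these
sets.
The union of its first coordinates is an uncountable homogeneous antichain.
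\end{proof}

Theorem \ref{main} now follows from Proposition \ref{reduction}.

\section{Closing remarks}

Lemma \ref{agreement} does not say that $c_N(\tau)$ settles down as $N$
approaches $M$.
Statements of that kind are what $\MRP$ and $\varphi$ provide in \cite{Moore}
and \cite{VV}.
The lemma says only that the right value occurs in each large set in $M$.
One uncountable subset of $R$ omitting the pattern $\epsilon$ would not prove
this, since it might have nothing to do with $\tau$.
A countable decomposition of $R$ in $M$ must have a piece containing $\tau$.

Only $\MA$ was needed to show that $\Pcal_e$ is proper, and the existence of
an uncountable homogeneous antichain is a $\Sigma_1$ statement over
$H(\aleph_2)$.
By \cite{Bagaria}, Theorem \ref{ramsey} therefore follows from $\BPFA$.
So do Theorems \ref{reals} and \ref{club_iso}, whose instances are also
$\Sigma_1$ statements forced by proper posets.
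The argument thus also reproves the result of Krueger and Moore \cite{KM}
that $\BPFA$ implies the existence of a five element basis.

Martin's Axiom by itself does not give a finite basis even for the Countryman
lines \cite{MT,Polymeris}.
The present proof does not answer the following question, which goes back to
\cite{Moore}.

\begin{question}
Is the existence of a five element basis for the uncountable linear orders
consistent relative to $\mathrm{ZFC}$ alone?
\end{question}

\end{document}
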